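\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}

\title{Approximate Generalized Matching in Linear Time:\\ Arbitrary Weights and Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give linear time approximation schemes for maximum weight $f$-matching and minimum weight $f$-edge cover in nonbipartite graphs with arbitrary edge capacities. They are deterministic and take $O(m\epsilon^{-1}\log\epsilon^{-1})$ time, where an edge is counted once regardless of its capacity. In particular they apply to $b$-matching. The known linear time schemes pay for every copy of an edge. When the weights are within a constant factor of one another our bound is $O(m/\epsilon)$. For unit capacities and arbitrary weights, the setting of Huang and Pettie, we obtain $O(m/\epsilon)$ expected time.

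The main tools are a version of Edmonds' search whose cost depends on the number of copies it changes, rather than the number present, and a random perturbation of the weights under which every dual solution leaves few heavy edges nearly tight.
\end{abstract}

\section{Introduction}

Degree-constrained subgraph problems are often stated with capacities, so that one edge of the input stands for a large or unlimited number of parallel copies. The linear time approximation schemes for these problems treat each copy as a separate edge, and can therefore take time exponential in the length of the input. We show that this is unnecessary, and we also improve the running time when there are no capacities.

Let $G=(V,E)$ be a graph with $m$ edges and $n\le 2m$ vertices, possibly with loops and parallel edges. Edge $e$ has a nonnegative integer weight $w(e)$ and a capacity $u(e)\in\mathbb{Z}_{>0}\cup\{\infty\}$. Vertex $v$ has a nonnegative integer $f(v)$. A solution takes $x(e)\in\{0,\ldots,u(e)\}$ copies of each edge and has weight $\sum_e w(e)x(e)$. Each copy of a loop adds $2$ to the degree $\deg_x(v)$.
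\begin{description}
\item[$f$-matching] Maximize the weight subject to $\deg_x(v)\le f(v)$ for all $v$.
\item[$f$-edge cover] Minimize the weight subject to $\deg_x(v)\ge f(v)$ for all $v$.
\end{description}
The cases $u\equiv\infty$ are $b$-matching and $b$-edge cover. We write $\OPT$ for the optimum weight and $W$ for the ratio of the largest weight to the smallest positive one. The model is a word RAM in which $m$, $1/\epsilon$ and each input number fit in a word.

\paragraph{Earlier Algorithms.}
Duan and Pettie~\cite{DP14} approximate ordinary maximum weight matching in $O(m\epsilon^{-1}\log\epsilon^{-1})$ time. Huang and Pettie~\cite{HP22} extend this to both problems above with $u\equiv1$, in $O(m\alpha(m,n)\epsilon^{-1}\log\epsilon^{-1})$ time, and Gabow~\cite{Gab23} removes the factor $\alpha(m,n)$. To apply these algorithms with capacities one replaces $m$ by the number of copies. Huang and Pettie remark that they know no direct algorithm for $b$-matching, because its blossoms appear to require exact complementary slackness.

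Ahn and Guha~\cite{AG14} handle capacitated matching by multiplicative weights, in $O(m\,\mathrm{poly}(\epsilon^{-1},\log n))$ time for polynomially bounded capacities. Their method makes about $\epsilon^{-4}\log n$ passes over the edges. In bipartite graphs, auction algorithms give $O(m/\epsilon)$ time for ordinary matching~\cite{ZH} and also apply to unit capacity $f$-matching~\cite{SFHK}. The recent exact algorithms for general graphs in~\cite{OAI26,LLZ26} concern unweighted problems.

\paragraph{New Results.}
Let $0<\epsilon\le1/2$.

\begin{theorem}\label{thm:cap}
For arbitrary weights and capacities, a $(1-\epsilon)$-approximate maximum weight $f$-matching and a $(1+\epsilon)$-approximate minimum weight $f$-edge cover can be computed deterministically in $O(m\epsilon^{-1}\log\min\{2W,\epsilon^{-1}\})$ time.
\end{theorem}

\begin{theorem}\label{thm:unit}
For arbitrary weights and unit capacities, the same approximations can be computed in $O(m/\epsilon)$ expected time. The output always meets the approximation guarantee.
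\end{theorem}

Theorem~\ref{thm:cap} brings the capacitated problems down to the bound of~\cite{DP14} for ordinary matching. Theorem~\ref{thm:unit} saves a factor $\alpha(m,n)\log\epsilon^{-1}$ over~\cite{HP22} and a factor $\log\epsilon^{-1}$ over~\cite{Gab23}. We do not reach $O(m/\epsilon)$ when both the weights and the capacities are arbitrary.

\paragraph{Comparison to Previous Results.}
We work in bidirected graphs~\cite{EJ70}, and our blossoms are a form of those in~\cite{GK96,Gab18}. Relaxed complementary slackness comes from Gabow and Tarjan~\cite{GT89,GT91}. Discarding heavy edges in late scales comes from~\cite{DP14}, and its use for $f$-matchings and their complements from~\cite{HP22}. Solving a flow relaxation before dealing with blossoms is Anstee's idea~\cite{Ans87}. Our flow algorithm is a kind of double scaling~\cite{AGOT92}, analyzed with the trade-off of~\cite{GT89} between excess and dual change.

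Three ingredients are specific to this paper. First, the eligible arcs never form a closed trail. This allows a maximal set of augmenting trails to be found by looking at only a constant number of unused copies of each edge. Second, the flow relaxation is solved without any factor of $\log n$ or of the logarithm of the capacities. Third, random low-order digits, in the spirit of the isolation lemma~\cite{MVV87}, let the search skip most heavy edges in most iterations.

\paragraph{Structure of the Paper.}
Section~\ref{sec:basis} develops Edmonds' search for bidirected graphs with parallel copies. Section~\ref{sec:reduction} reduces both problems to one circulation problem. Section~\ref{sec:approx} proves the two theorems. Section~\ref{sec:trails} gives the algorithm for augmenting trails. Throughout, $\epsilon$ is a sufficiently small negative power of $4$, and we prove error bounds of $O(\epsilon)\OPT$.

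\section{Basis of Bidirected Search}\label{sec:basis}

\subsection{Bidirected Graphs}

Every node $v$ has two \emph{ports} $v^+$ and $v^-$, and $\bar\alpha$ denotes the port opposite to $\alpha$. An \emph{arc} has two \emph{ends} and a \emph{token} has one. Each end sits at a port and takes its sign. A set of arcs and tokens is \emph{balanced} at $v$ if it has equally many ends at $v^+$ and $v^-$. A \emph{trail} from $\alpha_0$ to $\alpha_k$ is a sequence of $k\ge0$ distinct arcs, the $i$th of which has its ends at $\bar\alpha_{i-1}$ and $\alpha_i$.

An arc $a$ has a cost $c(a)$ and a \emph{friction} $\theta(a)>0$. Tokens cost $0$. To \emph{flip} an arc is to move its ends to the opposite ports and replace $c(a)$ by $2\theta(a)-c(a)$. A token is \emph{open} or \emph{spent}; flipping it moves its end to the opposite port and changes its status. Arcs are given in \emph{bundles} of identical copies. An unlimited supply is treated as a sufficiently large finite one.

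Nodes are \emph{active} or \emph{passive}, and a passive node may later become active. A passive node has an unlimited supply of spent tokens at both ports. An \emph{augmenting trail} consists of an open token at a port $\alpha_0$ of an active node, a trail from $\alpha_0$ to some $\alpha_k$ with $\alpha_0,\ldots,\alpha_{k-1}$ at active nodes, and another token at $\bar\alpha_k$. That token must be open if its node is active, and spent otherwise. Flipping an augmenting trail preserves the number of ends at every port. It either spends two open tokens or, in effect, moves one to a passive node.

\subsection{Blossoms}

We maintain a laminar family of blossoms, each of which acts as an active node. A node is \emph{top-level} if no blossom contains it. An arc is top-level unless some blossom contains both its ends. The \emph{boundary} of a set of nodes consists of the ends in the set that belong to tokens or to arcs leaving the set.

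Every node $N$, original or blossom, has a potential $y(N)$. Passive nodes have potential $0$. An end $p$ has a sign $\sigma_N(p)$ at its original node and at each blossom $N$ on whose boundary it lies, and a flip negates all these signs. The \emph{slack} of an arc or token is
\begin{equation}\label{eq:slack}
s(a)=c(a)+\sum_{p\text{ end of }a}\ \sum_N\sigma_N(p)\,y(N).
\end{equation}
Flipping an arc replaces $s(a)$ by $2\theta(a)-s(a)$.

\begin{definition}\label{def:blossom}
A \emph{blossom} $B$ is formed from a set of $k$ active top-level nodes, its \emph{children}, a boundary end $p_0$, and $O(k)$ \emph{stored} arcs of slack $0$ among the children. From the port of $p_0$, every port of every child must be reachable by a trail of stored arcs. Initially $y(B)=0$, the end $p_0$ sits at $B^+$, and all other boundary ends sit at $B^-$.
\end{definition}

The one end at $B^+$ is the \emph{base} of $B$. We flip trails at the top level only, and repair the inside of $B$ when it is \emph{expanded}. Let $p$ be the base at that time. If $p\ne p_0$, then $p$ and $p_0$ are the only boundary ends whose signs differ from those at formation. We flip a trail of stored arcs that leads from the port of a child that $p_0$ occupied at formation to the port of a child that $p$ occupies now. (The trail is empty if these coincide.) Every port of every child then has as many ends as it had at formation. Hence \emph{a top-level node always has its initial number of ends at each port}. In particular a top-level blossom has exactly one base.

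Let $B'$ be a child blossom when $B$ is formed. Since $B'^+$ is reachable, the base of $B'$ is $p_0$ or belongs to a stored arc. Moreover $p_0$ cannot sit at $B'^-$, since a trail from $B'^-$ to $B'^+$ has two ends at $B'^+$. So an end has the same sign at all blossoms on whose boundary it lies. Put $Z(v)=\sum_{B\ni v}y(B)$. For a top-level arc, an end at the original port $v^\sigma$ contributes to~\eqref{eq:slack}
\begin{equation}\label{eq:end}
\sigma y(v)+Z(v)\ \text{ if it is a base},\qquad \sigma y(v)-Z(v)\ \text{ otherwise.}
\end{equation}
We therefore record stored arcs and base arcs individually, and keep two counters for the remaining copies in a bundle, one for each orientation.

\subsection{Edmonds' Search}

At any time an arc is \emph{waiting}, \emph{live} or \emph{retired}, and it passes through these states in that order. Each application will ensure that waiting arcs have positive slack. An arc is \emph{eligible} if it is live, is top-level, and has slack $0$. The search has a step size $\delta$. The \emph{parity} of an original node $v$ is that of $(y(v)+Z(v))/\delta$.

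\begin{invariant}\label{inv}\
\begin{enumerate}[itemsep=0pt]
\item \emph{Granularity.} Potentials are multiples of $\delta$. For live arcs, $c(a)$ and $\theta(a)$ are multiples of $2\delta$. The nodes of a blossom have equal parity, and so do all active nodes with an open token.
\item \emph{Domination.} Live arcs have nonnegative slack, and blossoms have positive potential.
\item \emph{Acyclicity.} No nonempty set of eligible arcs is balanced at every top-level node.
\end{enumerate}
\end{invariant}

One iteration has four steps.
\begin{framed}
\begin{enumerate}[itemsep=2pt]
\item \emph{Augmentation.} Flip a maximal set of augmenting trails of eligible arcs, no two sharing an arc or a token.
\item \emph{Blossom Formation.} Grow a forest in which each node has an \emph{entry} end, and let $R$ be the set of ports of the entry ends. The roots are the active top-level nodes with an open token, and one such token is the entry. While some eligible arc has ends at $\bar\alpha$ and $\beta$ with $\alpha\in R$ and $\beta\notin R$, do the following. If the node of $\beta$ is not in the forest, attach it by this arc. Otherwise contract the cycle that the arc closes in the forest. The contracted node inherits the entry of the cycle's highest node, at its $+$ port, and has all other boundary ends at its $-$ port. The maximal contracted sets become blossoms, and store the arcs of their cycles.
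\item \emph{Dual Adjustment.} For each port $N^\sigma\in R$, add $\sigma\delta$ to $y(N)$.
\item \emph{Blossom Dissolution.} Expand and discard the top-level blossoms of potential $0$.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:iter}
An iteration preserves Invariant~\ref{inv}, and the only open token a blossom can contain is its base. Dual Adjustment adds $\delta$ to the slack of each open token at an active node, and changes the slack of an arc by at most $2\delta$. The amortized time is $O(m'+T+F)$. Here $m'$ counts the live bundles and the blossoms that they or the open tokens touch, $T$ counts the open tokens at active nodes, and $F$ counts the arcs flipped by Augmentation.
\end{lemma}

\begin{proof}
A flipped arc gets slack $2\theta(a)>0$. So after Augmentation there is no eligible augmenting trail.

Consider a cycle contracted in Step~2. Its two directions arrive at opposite ports of each node other than the highest. The highest node is reached at its entry port by the empty trail, and at the other port by the whole cycle. By induction on the contractions, the reachability condition of Definition~\ref{def:blossom} holds. A trail visits a contracted node at most once, through its one $+$ end, and so it extends to a trail of the graph before contraction. Thus no augmenting trail appears during Step~2. It follows that the search never reaches a passive node, never joins two trees, and never contracts a node with two open tokens. At the end every open token at an active node sits in $R$, and every eligible arc with an end opposite to a port of $R$ has its other end in $R$.

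By~\eqref{eq:end}, eligible arcs join nodes of equal parity. So all nodes of the forest have one parity, and Granularity is preserved. Dual Adjustment adds $\delta$ to a slack for each end in $R$, and subtracts $\delta$ for each end opposite to a port of $R$. An eligible arc therefore does not lose slack. Any other live top-level arc has slack at least $\delta$, and at least $2\delta$ if both its ends are in the forest, by parity. Slacks inside blossoms do not change. New blossoms get potential $\delta$. This proves Domination.

Augmentation preserves Acyclicity. So does Step~2, because a balanced set extends through each new blossom along stored arcs. Suppose $D$ is a nonempty balanced set of eligible arcs after Step~4. Let $D'\subseteq D$ be the arcs that were top-level before that step. At a dissolved blossom $B$, the set $D'$ has an even number of ends, at most one of them positive. So their signs have sum $\sigma_B(D')\le0$. Before Step~3 the total slack of $D'$ was $\delta\sum_B\sigma_B(D')$, summed over the dissolved blossoms. By Domination, $D'$ was then eligible and balanced, so it is empty. Hence part of $D$ is a nonempty balanced set among the children of one dissolved blossom. These arcs were not flipped by its expansion, so they were eligible and balanced just before it was formed. This is a contradiction.

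We find the top-level node and the value $Z(v)$ for every relevant $v$ by one traversal of the blossoms counted in $m'$. Augmentation takes the stated time by Lemma~\ref{lem:trails}. Step~2 needs only two of any set of identical copies, one for a forest arc and one to close a cycle. It scans each end once, and takes linear time with the set union algorithm of~\cite{GT85}. An expansion finds one trail among the stored arcs, again by Lemma~\ref{lem:trails}. We charge this to the formation of the blossom.
\end{proof}

\subsection{Complementary Slackness}

When the search ends we expand the remaining blossoms from the top down, but keep their potentials in~\eqref{eq:slack}. Each of them then has exactly one $+$ end, and each original node has its initial number of ends at each port.

\begin{lemma}\label{lem:cs}
At the end, $c(D)\ge s(D)$ for every set $D$ of arcs and tokens that is balanced at all active original nodes.
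\end{lemma}
\begin{proof}
Sum~\eqref{eq:slack} over $D$. Original nodes contribute $0$. On the boundary of a blossom, $D$ has an even number of ends, at most one of them positive. So the blossom contributes at most $0$.
\end{proof}

Friction also limits the number of flips.

\begin{lemma}\label{lem:flips}
Suppose costs change only through flips. Fix a moment $t_0$ between iterations at which all open tokens have slack $0$, and a set $\mathcal A$ of arcs that then satisfy $s(a)\ge\theta(a)$. The sum of $\theta(a)$ over all later flips of arcs in $\mathcal A$ is at most the sum of the slacks at which tokens are spent after $t_0$.
\end{lemma}

\begin{proof}
Continue to track the signs $\sigma_N$ after a blossom $N$ is dissolved. Let $\tilde s$ be given by~\eqref{eq:slack} with the current costs and signs, but with the potentials of time $t_0$. All sums below are over flips after $t_0$, including the final expansions, and are evaluated just before the flip.

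An arc that is flipped after $t_0$ has some slack $s_0\ge0$ at $t_0$, since it is then waiting, live or stored. At its successive flips $\tilde s$ takes the values $s_0,2\theta-s_0,s_0,\ldots$. Their sum is nonnegative, and is at least $\theta$ times the number of flips if $s_0\ge\theta$. Arcs are flipped with $s=0$, tokens are opened with $s=0$, and flipped tokens have $\tilde s=0$. It therefore suffices to show that $\sum(s-\tilde s)\ge0$ over all flips of arcs and tokens.

Fix a node $N$. Let $g$ be $y(N)$ minus its value at $t_0$, where a blossom has potential $0$ before it is formed and after it is dissolved. Let $j$ be the number of $+$ ends at $N$ minus the initial number. Flipping an end of sign $\sigma$ contributes $\sigma g$ to the sum and changes $j$ by $-\sigma$. Now $g$ starts at $0$, and it changes only while $N$ is top-level, when $j=0$. Summation by parts shows that $N$ contributes $-gj$, evaluated at the end. This is $0$ unless $N$ is a blossom that existed at $t_0$ and was dissolved. In that case $g<0$, and we claim that $j\ge0$.

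Count the flips of ends on the boundary of a set of original nodes, from the start of the search. Modulo $2$ this count is additive over disjoint sets. By induction it is even for every top-level node, and hence for $N$ at formation. At the end it is even for every original node, and hence for $N$. So $j$ is even. Since $N$ began with one $+$ end, $j\ge-1$, and the claim follows.
\end{proof}

\section{Connection Between $f$-Matchings, $f$-Edge Covers and Circulations}\label{sec:reduction}

For matching, delete the edges of weight $0$, reduce each $u(e)$ to the number of copies of $e$ that fit on their own, and delete $e$ if none fits. For edge cover, check feasibility, reduce each $u(e)$ to at most $\max_v f(v)$, take all copies of weight $0$, and update $f$. We may assume $\OPT>0$. The \emph{class} $\rho(e)$ is the least power of $4$ that is at least $w(e)$. Exponents of classes are bounded by the word length, so the edges can be sorted by class in linear time using a bit mask~\cite{FW93}.

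We build a bidirected network with $O(m)$ edges. A vertex $v$ whose edges have classes $\rho_1>\cdots>\rho_k$ becomes nodes $v_1,\ldots,v_k$, with $\rho(v_j)=\rho_j$. There is also a \emph{ground} node $g$ of class $0$. Write $v_{k+1}=g$ and $\rho_{k+1}=0$. Each network edge has a cost $\kappa$ and lower and upper bounds.
\begin{itemize}[itemsep=0pt]
\item An edge $e$ of $G$ joins the $+$ ports of the nodes of class $\rho(e)$ at its endpoints. Its bounds are $[0,u(e)]$. Its cost is $-w(e)$ for matching and $w(e)$ for edge cover.
\item A \emph{link} of cost $0$ joins $v_j^-$ to $v_{j+1}^+$. Its bounds are $[0,f(v)]$ for matching. For edge cover they are $[\max\{0,f(v)-U_j\},\infty)$, where $U_j$ is the total capacity of the edge ends at $v$ of class less than $\rho_j$.
\item Two \emph{penalty} edges, of cost $2\rho_j$ and bounds $[0,\infty)$, join $v_j^+$ and $v_j^-$ to the ground.
\end{itemize}
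The class of a network edge is the larger class of its two nodes.

A \emph{flow} is any vector $x$ within the bounds. Its \emph{excess} $Ax(v)$ at a node $v\ne g$ is the flow on the ends at $v^+$ minus the flow on the ends at $v^-$. It is a \emph{circulation} if $Ax=0$. For potentials $\pi$ with $\pi(g)=0$ define
\[
\|x\|=\sum_e\rho(e)x(e),\qquad P(x)=\sum_v\rho(v)|Ax(v)|,\qquad L(x,\pi)=\kappa\cdot x+\pi\cdot Ax .
\]
The coefficient of $x(e)$ in $L$ is the \emph{reduced cost} of $e$. Note that $P(x)\le2\|x\|$, and that the penalty edges turn $x$ into a circulation at extra cost $2P(x)$.

\begin{lemma}\label{lem:reduction}
Let the cost of a solution be its weight for edge cover, and minus its weight for matching. Every solution gives an integral circulation of the same cost. An integral circulation gives, in linear time, a solution of no greater cost.
\end{lemma}
\begin{proof}
Let $d_j$ be the degree of $v$ in the edges of class $\rho_j$. Given a solution, put $d_1+\cdots+d_j$ on the $j$th link.

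Given a circulation, let $p_j$ be the total flow on the penalty edges at $v_j$. The $j$th link differs from $d_1+\cdots+d_j$ by at most $p_1+\cdots+p_j$. For matching, remove ends at $v$ in increasing order of class until the degree is at most $f(v)$. For edge cover, add unused ends in increasing order of class until it is at least $f(v)$. By the bounds on the $j$th link, at most $p_1+\cdots+p_j$ of these ends have class at least $\rho_j$. Their total weight is thus at most $\sum_j\rho_jp_j$. Remove or add the corresponding copies. The cost of the penalty edges pays for this.
\end{proof}

\begin{lemma}\label{lem:start}
In linear time we can find a number $\Lambda=\Theta(\OPT)$ and potentials $\pi^0$ such that $L(x,\pi^0)\ge\|x\|/32-8\Lambda$ for every flow $x$.
\end{lemma}
\begin{proof}
For edge cover, let $\Lambda$ be the sum over $v$ of the classes of the $f(v)$ lightest ends at $v$, counting copies. Then $\OPT\le\Lambda\le8\OPT$. With $\pi^0(v_j)=-\rho_j/16$, every network edge $e$ has reduced cost at least $\rho(e)/32$.

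For matching, take as many copies of each edge as fit, in decreasing order of class. Let $\Lambda\le4\OPT$ be the total class of the copies taken. Let $h(v)$ be the largest class of an edge that could not be filled to capacity for lack of room at $v$, or $0$ if there is none. At that moment $v$ had degree at least $f(v)/2$, so $\sum_vf(v)h(v)\le4\Lambda$. Put
\[
\pi^0(v_j)=\tfrac32\min\{h(v),\rho_j\}-\tfrac18\rho_j .
\]
Unfilled edges and penalty edges have reduced cost at least $\rho(e)/4$. Filled edges have reduced cost at least $-\frac54\rho(e)$, and so they fall short of the bound $\|x\|/32$ by at most $2\Lambda$ in total. The $j$th link at $v$ has reduced cost at least $\frac3{32}\rho_j-\frac32\bigl(\min\{h(v),\rho_j\}-\min\{h(v),\rho_{j+1}\}\bigr)$, and carries at most $f(v)$. The differences telescope, so the links fall short by at most $6\Lambda$. This proves the inequality. Applied to an optimal solution, it gives $\OPT\le8\Lambda$.
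\end{proof}

Let $\LP$ be the minimum cost of a fractional circulation. By Lemma~\ref{lem:start}, every circulation has $\|x\|\le32(\kappa\cdot x+8\Lambda)$. So $|\LP|=O(\Lambda)$, optimal fractional and integral circulations have norm $O(\Lambda)$, and
\begin{equation}\label{eq:stable}
\kappa\cdot x-\gamma\|x\|\ge\LP-O(\gamma\Lambda)\qquad\text{for every circulation $x$ and $0\le\gamma\le1/64$.}
\end{equation}

\section{Approximation Algorithms for $f$-Matching and $f$-Edge Cover}\label{sec:approx}

Let $\lambda=\log\min\{2W,\epsilon^{-1}\}$. An interval of the form $[\rho,\rho/\epsilon^{O(1)}]$ contains $O(\lambda)$ of the classes that occur.

\subsection{The Fractional Problem}

The first phase settles all but $O(m)$ units of flow.

\begin{lemma}\label{lem:frac}
In $O(m\lambda/\epsilon)$ time we can find an integral flow $x^0$, potentials $\pi$ with $|\pi(v)|\le2\rho(v)$, and an integral vector $r$ on the nodes other than $g$, such that
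\[
\|x^0\|=O(\Lambda),\quad L(x^0,\pi)\le\min_xL(x,\pi)+O(\epsilon\Lambda),\quad \sum_v\rho(v)|r(v)|=O(\epsilon\Lambda),\quad \sum_v|Ax^0(v)-r(v)|=O(m).
\]
\end{lemma}

We pass to a directed network. Its nodes are the ports, with the two ports of $g$ identified. An edge with ends at $\alpha$ and $\beta$ becomes two directed edges $\bar\alpha\to\beta$ and $\bar\beta\to\alpha$, with the same cost, class and bounds. Excess is inflow minus outflow. Under the potentials $\pi^0(v^\pm)=\pm\pi^0(v)$, both directed edges have the reduced cost of the original. So Lemma~\ref{lem:start} and its consequences carry over, with $\LP$ and $\Lambda$ doubled. Until the last paragraph of this subsection all notation refers to the directed network.

Let $L_\gamma(x,\pi)=L(x,\pi)-\gamma\|x\|$. Call $\pi$ \emph{$\gamma$-good} if $L_\gamma(x,\pi)\ge\LP-C\gamma\Lambda$ for every flow $x$, where $C$ is a large absolute constant. The potentials $\pi^0$ are $\frac1{64}$-good. The next procedure turns $\gamma$-good potentials $\pi_0$ into $\gamma/4$-good ones. It sets $\eta=\gamma/16$, and measures the reduced cost $\bar\kappa(a)$ of a residual arc with respect to $L_{8\eta}$.

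\begin{framed}
\noindent\textsc{Refine}. Let $\pi=\pi_0$, and let $x$ be an integral flow that minimizes $L_{8\eta}(x,\pi_0)$. Run \emph{rounds} $k=1,16,16^2,\ldots$, ending with the first $k>4/\eta$. In round $k$ put $\nu_k=\Lambda\sqrt{\eta/k}/m$, and run one \emph{stage} for each class $\rho>0$, in decreasing order.

\smallskip\noindent
In stage $\rho$ put $\Delta=\lceil\nu_k/\rho\rceil$. A residual arc $a$ is \emph{admissible} if $\rho\le\rho(a)\le\rho/\eta^2$, its residual capacity is at least $\Delta$, and $\bar\kappa(a)\le-\eta\rho(a)$. The \emph{sources} are the nodes of class $\rho$ with excess at least $\Delta$. The \emph{targets} are the nodes of class $\rho$ with excess at most $-\Delta$, and all nodes of smaller class. Repeat the following step $k$ times.
\begin{enumerate}[itemsep=0pt]
\item Search depth first from the sources. Push $\Delta$ units along each admissible path that reaches a target, and around each admissible cycle that is met, until no source can reach a target.
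\item Add $\eta\rho$ to the potential of every node that a source can reach by admissible arcs.
\end{enumerate}
Then perform $k$ mirror image steps, with all directions and signs reversed.
\end{framed}

The initial flow exists because goodness gives every unbounded edge a positive reduced cost. A push creates no admissible arc. So the search can permanently discard a node that it retreats from, and a step takes time linear in the number of edges with class in $[\rho,\rho/\eta^2]$ plus the number of arcs pushed on. Only nodes of class at least $\rho$ change potential in stage $\rho$.

\begin{lemma}\label{lem:nearcs}
Throughout \textsc{Refine}, $|\pi(v)|\le2\rho(v)$, and every flow $x'$ satisfies
\begin{equation}\label{eq:nearcs}
L_{8\eta}(x',\pi)\ge L_{8\eta}(x,\pi)-3\eta(\|x\|+\|x'\|)-O(\eta\Lambda),
\end{equation}
where the implied constant does not depend on $C$.
\end{lemma}
\begin{proof}
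We show that an arc with residual capacity $z>0$ has $\bar\kappa(a)\ge-3\eta\rho(a)-O(\eta\Lambda/m)/z$. Summing over the arcs gives~\eqref{eq:nearcs}, and the penalty edges, for which $z=\infty$, give the bound on $\pi$.

Initially all residual arcs have $\bar\kappa\ge0$, and $a$ gains capacity only when $\bar\kappa(a)\ge\eta\rho(a)$. So there is a last moment at which $\bar\kappa(a)>-\eta\rho(a)$, and from then on the residual capacity is at least $z$. The next step subtracts at most $\eta\rho(a)$. A later step can decrease $\bar\kappa(a)$ only if $a$ is inadmissible, and then by at most $\eta\rho$. This requires $\rho<\eta^2\rho(a)$ or $\rho<\nu_k/z$. Since $\sum k\le69/\eta$ over the rounds, steps of the first kind subtract at most $46\eta^2\rho(a)\le\eta\rho(a)$. Steps of the second kind subtract $O(\sum_kk\eta\nu_k/z)=O(\eta\Lambda/m)/z$.
\end{proof}

\begin{lemma}\label{lem:refine}
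\textsc{Refine} returns $\gamma/4$-good potentials and a flow with $\|x\|=O(\Lambda)$, $P(x)=O(\gamma\Lambda)$ and $\kappa\cdot x\le\LP+O(\gamma\Lambda)$. It takes $O(m\eta^{-1}\log\min\{2W,\eta^{-1}\})$ time.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:nearcs} to an optimal circulation, and use the goodness of $\pi_0$. At all times,
\begin{equation}\label{eq:sandwich}
L_{8\eta}(x,\pi)\le\LP+3\eta\|x\|+O(\eta\Lambda),\qquad
L_{8\eta}(x,\pi_0)\ge\LP+8\eta\|x\|-O(\eta\Lambda).
\end{equation}
In particular $\|x\|$ and $P(x)$ are $O(\Lambda)$ at the start.

Consider a node $v$ of class $\rho$ at the end of round $k$, and let $\Delta$ be the value used in its stage. Later stages did not change its excess. If $Ax(v)\ge\Delta$, then $v$ was a source in the first $k$ steps of its stage and a target in the other $k$. So that stage raised $\pi(v)$ by $k\eta\rho$. Later stages lowered it by at most $k\eta\rho/3$, and earlier rounds by at most $\frac43\cdot\frac k{15}\eta\rho$. Hence $\pi(v)-\pi_0(v)\ge k\eta\rho/2$. The case $Ax(v)\le-\Delta$ is symmetric. Otherwise $\rho|Ax(v)|<\nu_k$, while $|\pi(v)-\pi_0(v)|=O(k\eta\rho)$. As $k\eta m\nu_k=O(\eta\Lambda)$, we get
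\[
(\pi-\pi_0)\cdot Ax\ge\tfrac12k\eta P(x)-O(\eta\Lambda).
\]
The left side is $L_{8\eta}(x,\pi)-L_{8\eta}(x,\pi_0)$. So~\eqref{eq:sandwich} shows that, after round $k$,
\[
\|x\|=O(\Lambda),\qquad P(x)=O(\Lambda/k),\qquad |L_{8\eta}(x,\pi)-\LP|=O(\eta\Lambda).
\]
The last estimate also holds at the start.

For every $\rho$, the total absolute excess on nodes of class at least $\rho$ never increases. So the potential changes in round $k$ increase $L_{8\eta}$ by at most $2k\eta\cdot\frac43P=O(\eta\Lambda)$, where $P=O(\Lambda/k)$ is taken at the start of the round. A push on one arc decreases $L_{8\eta}$ by at least $\eta\rho\Delta\ge\eta\nu_k$. Round $k$ therefore makes $O(\Lambda/\nu_k)=O(m\sqrt{k/\eta})$ such pushes, which is $O(m/\eta)$ over all rounds. Each edge is examined in $O(\log\min\{2W,\eta^{-1}\})$ stages of a round, and $\sum k=O(1/\eta)$. This proves the time bound.

In the last round $k\eta\rho>4\rho$. Since $|\pi|\le2\rho$, no source survives its $k$ steps. So finally $P(x)=O(m\nu_k)=O(\eta\Lambda)$, with a constant independent of $C$. Let $\hat x$ be $x$ completed to a circulation by penalty edges. By~\eqref{eq:nearcs} and~\eqref{eq:stable}, every flow $x'$ has
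\[
L_{4\eta}(x',\pi)\ge L_{8\eta}(x,\pi)-3\eta\|x\|-O(\eta\Lambda)\ge\kappa\cdot\hat x-\gamma\|\hat x\|-O(\eta\Lambda)\ge\LP-O(\gamma\Lambda).
\]
These constants are independent of $C$, so $\pi$ is $\gamma/4$-good when $C$ is large enough. The bound on $\kappa\cdot x$ follows from~\eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Call \textsc{Refine} for $\gamma=1/64,1/256,\ldots,\epsilon$. The running times sum to $O(m\lambda/\epsilon)$. Return to the bidirected network by averaging the two copies of each edge, which gives a half-integral flow $\bar x$, and by setting $\pi(v)=(\pi(v^+)-\pi(v^-))/2$. Then $\|\bar x\|=O(\Lambda)$, $P(\bar x)=O(\epsilon\Lambda)$, and $L(\bar x,\pi)\le\LP+O(\epsilon\Lambda)$. Goodness, applied to flows that agree on the two copies, gives $\min_xL(x,\pi)\ge\LP-O(\epsilon\Lambda)$. Obtain $x^0$ by rounding each coordinate of $\bar x$ in a direction that does not increase $L(\cdot,\pi)$. Then $\|x^0\|\le2\|\bar x\|$. Let $r$ be $A\bar x$ rounded toward zero.
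\end{proof}

\subsection{Approximation for Arbitrary Capacities}

Take $x^0$, $\pi$ and $r$ from Lemma~\ref{lem:frac}. Each network edge gives two bundles. The first has one arc for each unit by which $x^0(e)$ can increase, with the ports of $e$. The second has one arc for each unit by which it can decrease, with the opposite ports. Let $\bar\kappa(a)$ be the change in $L(\cdot,\pi)$ caused by using arc $a$. Set $\theta(a)=\epsilon\rho(a)$. The initial cost $c_0(a)$ is $\max\{\bar\kappa(a),0\}+3\theta(a)$, rounded up to a multiple of $\theta(a)$. Give node $v$ exactly $|Ax^0(v)-r(v)|$ open tokens, at the port with the sign of this difference. All potentials $y$ start at $0$, and all nodes start passive. Tokens that reach the ground are ignored.

\begin{framed}
\noindent For each class $\rho\ge\epsilon\Lambda/m$, in decreasing order, run the following stage. Activate the nodes of class $\rho$, and set $\delta=\epsilon\rho/2$. Arcs with class in $[\rho,\rho/\epsilon^2]$ are live, heavier ones are retired, and lighter ones are waiting. Iterate Edmonds' search until no active node has an open token.
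\end{framed}

Waiting arcs join passive nodes, so they keep their initial slack, which is at least $3\theta(a)$. At the start of a stage all potentials are multiples of $2\delta$. Hence Invariant~\ref{inv} holds throughout.

An open token of stage $\rho$ sits at a node of class $\rho$ and starts with slack $0$. At the opposite port there is an unflipped penalty arc that is not a base. Its cost is at most $5\rho$, and by~\eqref{eq:end} its slack is its cost minus the slack of the token. So the token's slack never exceeds $5\rho$, and the stage makes at most $10/\epsilon$ dual adjustments. These change the slack of an arc by at most $10\rho$. Summing over the stages after its retirement, every arc ends with $s(a)\ge-\theta(a)$.

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
\emph{Approximation.} After the final expansions, let $\xi$ be the set of arcs flipped an odd number of times, and let $x$ be the flow obtained from $x^0$ by using them. Then $Ax-r$ is the signed number of open tokens at each node. There are $O(m)$ of these, all at passive nodes, whose class is less than $\epsilon\Lambda/m$. So $P(x)=O(\epsilon\Lambda)$.

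Take an optimal integral circulation and add flow on penalty edges to obtain $x^*$ with $Ax^*=r$. This adds $O(\epsilon\Lambda)$ to the cost. Let $\xi^*$ be a minimal set of arcs that turns $x^0$ into $x^*$. Then $\theta(\xi^*)=O(\epsilon\Lambda)$. In its current orientation, $D=\xi\oplus\xi^*$ is balanced at all active nodes. By Lemma~\ref{lem:cs},
\[
c_0(\xi^*)-c_0(\xi)+2\theta(\xi)\ge c(D)\ge s(D)\ge-\theta(\xi)-\theta(\xi^*).
\]
The sum of $\max\{-\bar\kappa(a),0\}$ over all arcs equals $L(x^0,\pi)-\min_{x'}L(x',\pi)=O(\epsilon\Lambda)$. Therefore
\[
\bar\kappa(\xi)\le c_0(\xi)-3\theta(\xi)\le c_0(\xi^*)+\theta(\xi^*)\le\bar\kappa(\xi^*)+O(\epsilon\Lambda).
\]
That is, $L(x,\pi)\le L(x^*,\pi)+O(\epsilon\Lambda)$. Since $|\pi|\le2\rho$ and both $P(x)$ and $P(x^*)$ are $O(\epsilon\Lambda)$, we get $\kappa\cdot x\le\kappa\cdot x^*+O(\epsilon\Lambda)$. Complete $x$ to a circulation and apply Lemma~\ref{lem:reduction}. The result is a feasible solution within $O(\epsilon)\OPT$ of the optimum.

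\emph{Running time.} We bound the three terms of Lemma~\ref{lem:iter}. In stage $\rho$, a live arc or active open token touches only nodes of class at most $\rho/\epsilon^2$. A blossom containing such a node was formed after that node was activated, so its stored arcs have class in $[\rho,\rho/\epsilon^4]$. Every blossom stores an arc, and a network edge supplies stored arcs to at most one existing blossom. So $m'$ is linear in the number of network edges with class in that interval. The total of $m'$ over all iterations is $O(m\lambda/\epsilon)$.

Let $T_\rho$ be the number of open tokens activated in stage $\rho$. Initially there are $O(m)$ open tokens, of total class at most $P(x^0)+O(\epsilon\Lambda)=O(\Lambda)$. Neither quantity ever increases. Thus $T_\rho=O(\min\{m,\Lambda/\rho\})$, and $\sum_\rho T_\rho=O(m\lambda)$ over the classes $\rho\ge\epsilon\Lambda/m$.

Finally, let $F_\rho$ be the total number of flips of arcs of class $\rho$. These arcs are waiting until stage $\rho$. Lemma~\ref{lem:flips}, applied at the start of that stage, gives $\epsilon\rho F_\rho\le\sum_{\rho'\le\rho}5\rho'T_{\rho'}$. Hence $\sum_\rho F_\rho=O(\epsilon^{-1}\sum_\rho T_\rho)=O(m\lambda/\epsilon)$.
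\end{proof}

\subsection{An $O(m/\epsilon)$ Algorithm for Unit Capacities}

With unit capacities we run the search directly on $G$, following the schedule of~\cite{DP14,HP22}. There the factor $\log\epsilon^{-1}$ arises because an edge is scanned in every iteration of $\Theta(\log\epsilon^{-1})$ scales. We arrange that it is scanned often only near its own scale and near the last one.

\paragraph{Setup.}
Preprocess the graph and compute $\Lambda$ as in Section~\ref{sec:reduction}. For matching put $f'=f$.

For edge cover, delete the edges heavier than $\Lambda$. If $f(v)>0$, let $\mu(v)$ be the weight of the $f(v)$th lightest end at $v$, so that $\sum_v\mu(v)\le2\OPT$. Attach to $v$ two pendant edges of weight $\mu(v)$, leading to new vertices of demand $0$. This does not change the problem, since pendant edges that a cover needs can be replaced by unused edges that are no heavier. Put $f'(v)=\deg(v)-f(v)$ if $f(v)>0$, and $f'(v)=\deg(v)+2$ otherwise. The covers are exactly the complements of the $f'$-matchings.

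In both cases all weights are $O(\Lambda)$. Let $\bar w$ be a power of $2$ within a factor $2$ of $\Lambda/m$. Redefine the class $\rho(e)$ as the least power of $2$ that is at least $\max\{w(e),\bar w\}$. We find an $f'$-matching $M$ such that an optimal $f'$-matching $M^*$ satisfies
\begin{equation}\label{eq:goal}
w(M^*)-w(M)\le O(\epsilon)\sum_{e\in M\oplus M^*}\rho(e).
\end{equation}
We have $\rho(e)\le2(w(e)+\bar w)$, and complementing both sets preserves $M\oplus M^*$. So~\eqref{eq:goal} gives error $O(\epsilon)\OPT$ for either problem.

\paragraph{The search.}
Each edge becomes an arc between $+$ ports, with $\theta(e)=\epsilon\rho(e)$ and with cost $-w(e)$ rounded up to a multiple of $\theta(e)$. Vertex $v$ is active and has $f'(v)$ open tokens at $v^-$. A clock $t$ starts at the largest class, and initially $y(v)=t$ for all $v$.

\begin{framed}
\noindent For $\rho=2^h\bar w$, from the largest class down to $h=0$, run the following stage with $\delta=\epsilon\rho/2$. Arcs with class in $[\rho,\rho/\epsilon^2]$ are live, heavier ones are retired, and lighter ones are waiting.
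\begin{enumerate}[itemsep=0pt]
\item For a live arc $a$ of class $2^j\rho$, let $d(a)=\min\{h,\lfloor j/2\rfloor\}$. Unless $a$ is stored, add $2\delta i$ to its cost, with $i$ chosen independently and uniformly from $\{0,\ldots,2^{d(a)}-1\}$.
\item Iterate Edmonds' search, decreasing $t$ by $\delta$ each time, until $t=\rho/2$, or until $t=0$ if $h=0$.
\end{enumerate}
\end{framed}

A stage has at most $2/\epsilon$ iterations. Every open token has slack $-t$. Every vertex has $y(v)-Z(v)\ge t$, because an iteration changes the left side by at most $\delta$. So a waiting arc has slack at least $2t-w(e)>0$. Step~1 only increases slacks, by multiples of $2\delta$. Hence Invariant~\ref{inv} holds throughout.

\begin{lemma}\label{lem:unitapprox}
For every outcome of the random choices, the set $M$ of edges flipped an odd number of times, after the final expansions, is an $f'$-matching that satisfies~\eqref{eq:goal}.
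\end{lemma}
\begin{proof}
The number of spent tokens at $v$ is $\deg_M(v)$, so $M$ is feasible. Step~1 adds at most $\sum_j2^{-j/2}\theta(e)=O(\theta(e))$ to the cost of $e$. So the final cost is within $O(\theta(e))$ of $w(e)$ if $e\in M$, and of $-w(e)$ otherwise. An arc loses at most $2t\le\theta(e)$ of slack after it retires. At the end, open tokens have slack $0$, and a spent token at $v$ has slack at least $y(v)-Z(v)\ge0$.

Let $D$ consist of $M\oplus M^*$ and, at each $v$, either $\deg_{M^*}(v)-\deg_M(v)$ open tokens or $\deg_M(v)-\deg_{M^*}(v)$ spent ones. Then $D$ is balanced, and Lemma~\ref{lem:cs} gives~\eqref{eq:goal}.
\end{proof}

\paragraph{Skipping arcs.}
Call a vertex \emph{idle} if it has an open token and lies in no blossom. An idle vertex has $y(v)=t$ and $Z(v)=0$, so its potential can be kept implicitly.

\begin{lemma}\label{lem:idle}
During stage $h$ there are at most $n_h=O(m2^{-h})$ vertices that are not idle.
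\end{lemma}
\begin{proof}
This is clear for $h=0$. Otherwise no edge of weight at most $\rho/2$ has yet been live.

For matching, expanding all blossoms would give an $f$-matching with at most $2\OPT/\rho$ edges. It covers every vertex that is not idle, except possibly a vertex with $f(v)=1$ whose token is the base of a top-level blossom. Such a vertex has no loop, so its blossom contains another vertex, which is covered.

For edge cover, suppose $f(v)=0$ or $\mu(v)\le\rho/2$. In the second case $f(v)+2$ ends at $v$ have never been flipped. In either case $v$ has always had two open tokens, and by Lemma~\ref{lem:iter} it is idle. At most $4\OPT/\rho$ other vertices exist.
\end{proof}

Thus there are $O(n_h)$ blossoms, and $O(n_h)$ \emph{special} arcs, meaning arcs that are stored or have a base as an end. For an arc with ends at $v^\sigma$ and $v'^{\sigma'}$ define
\[
\hat s(a)=c(a)+\sigma y(v)-Z(v)+\sigma'y(v')-Z(v').
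\]
By~\eqref{eq:end}, this is the slack of $a$ whenever $a$ is top-level and not special.

Let $q=2^{\lfloor d(a)/2\rfloor}$. We check each live arc $a$ after Step~1 and again every $q$ iterations. It is \emph{awake} until the next check if it is special or $|\hat s(a)|\le2q\delta$. An arc must be eligible in order to be flipped or to become special, and $\hat s$ changes by at most $2\delta$ in an iteration. So an arc that is not awake cannot be eligible before its next check, and the iterations need to look only at awake arcs. They also need no more tokens at a vertex than it has awake ends. Apart from the checks, an iteration therefore takes time linear in $n_h$ plus the number of awake arcs.

The potentials depend on the random choices in a complicated way. We avoid this dependence by a bound that holds for all potentials simultaneously.

\begin{lemma}\label{lem:awake}
Fix a stage $h$ and $d\le h$, and let $E_d$ be the set of live arcs with $d(a)=d$. The maximum number of awake arcs of $E_d$ during the stage has expectation $O(2^{-d/2}|E_d|+(h+1)n_h)$.
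\end{lemma}
\begin{proof}
Condition on the state before Step~1. Only $O(n_h)$ arcs are not perturbed, or are special at a given check, so we may ignore these.

A \emph{pattern} lists the residues of all $y(v)$ and $Z(v)$ modulo $2^{d+1}\delta$. It is determined by the residue of $t$, the set of vertices that are not idle, and two residues for each of those. By Lemma~\ref{lem:idle}, all patterns that can occur lie in a fixed family $\Pi$ with
\[
\ln|\Pi|=O\bigl((d+1)n_h\bigr)+\ln\sum_{i\le n_h}\binom ni=O\bigl((h+1)n_h\bigr),
\]
where we take $n_h$ to be a constant multiple of $m2^{-h}$.

Fix a pattern. Say that $a\in E_d$ is \emph{hit} if, in one of its two orientations, $\hat s(a)$ is congruent modulo $2^{d+1}\delta$ to a number in $[-2q\delta,2q\delta]$. In either orientation the $2^d$ possible perturbations give distinct residues, spaced $2\delta$ apart. So arcs are hit independently, each with probability at most $2(2q+1)/2^d\le6\cdot2^{-d/2}$. The number $X$ of hit arcs satisfies $\mathbb E\exp(X)\le\exp(12\cdot2^{-d/2}|E_d|)$. By Jensen's inequality,
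\[
\mathbb E\max_{\Pi}X\le\ln\sum_{\Pi}\mathbb E\exp(X)\le\ln|\Pi|+12\cdot2^{-d/2}|E_d| .
\]
Every awake arc under consideration is hit by the pattern at its last check.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Correctness is Lemma~\ref{lem:unitapprox}. Each edge is live in $O(\log\epsilon^{-1})$ stages, so the perturbations and first checks take $O(m\log\epsilon^{-1})$ time. By Lemma~\ref{lem:awake}, the expected cost per iteration of stage $h$, including the other checks, is
\[
O\Bigl((h+1)^2m2^{-h}+\sum_{a\text{ live}}2^{-d(a)/2}\Bigr).
\]
The first term sums to $O(m)$ over the stages. For a fixed arc, the second sums to at most $\sum_h2^{-h/2}+\sum_j2^{-\lfloor j/2\rfloor/2}=O(1)$. Each stage has $O(1/\epsilon)$ iterations.
\end{proof}

\section{An Augmenting Trail Algorithm for Parallel Copies}\label{sec:trails}

It remains to implement Augmentation. In this section the graph consists of the top-level nodes and the eligible arcs, grouped into bundles of identical copies.

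\begin{lemma}\label{lem:trails}
Suppose there are $m'$ bundles and $T$ open tokens at active nodes, and no nonempty set of arcs is balanced at every node. A maximal set of disjoint augmenting trails can be found in $O(m'+T+F)$ time, where $F$ is the number of arcs on the trails found.
\end{lemma}

We use the depth first search of Gabow and Tarjan~\cite[\S8]{GT91} for ordinary matching, in the form proved in~\cite[\S4]{Gab17}. Its blossoms are ordinary ones and are local to this section. Each free vertex that has not been visited becomes in turn the outer root of a search tree, and \textsc{Search} is called on it. The call \textsc{Search}$(x)$ examines each unmatched edge $xy$ and acts in three cases.
\begin{enumerate}[itemsep=0pt,label=(\alph*)]
\item If $y$ is free and unvisited, visit it, record the augmenting path, and abort all running calls.
\item If $y$ is matched and unvisited, visit $y$ as an inner vertex and its mate $y'$ as an outer vertex. Call \textsc{Search}$(y')$.
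\item If $y$ lies in an outer blossom that is a proper descendant of the blossom of $x$, merge the tree path between them into the blossom of $x$. Call \textsc{Search} on the formerly inner vertices of this path, from the top down.
\end{enumerate}
For any order of the roots and of the edges at each vertex, the recorded paths form a maximal set of vertex-disjoint augmenting paths. Each path lies in the current search tree. Apart from examining edges, the time is linear in the number of vertices.

\begin{proof}[Proof of Lemma~\ref{lem:trails}]
A trail uses at most two copies from a bundle. Otherwise it traverses two of them in the same direction, and the part from the first up to just before the second is balanced.

We \emph{select} some copies and define an ordinary graph $H$. Its vertices are the open tokens at active nodes and the ends of selected copies at active nodes. The two ends of a copy are matched to each other. If only one end is at an active node, it is a free vertex, called a \emph{sink}. Tokens are free as well. Two vertices are joined by an unmatched edge when they sit at opposite ports. Augmenting trails of selected copies correspond to augmenting paths of $H$ that start at a token. We run the search with only the tokens as roots.

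\emph{Examining edges.} The unmatched edges are not listed. For cases (a) and (b), each port keeps a list of its unvisited vertices. For case (c), each port keeps a stack, onto which a vertex is pushed when its call returns without being aborted. Let $b$ be the base vertex of the blossom of $x$. The call on $b$ is still running during \textsc{Search}$(x)$. So every outer vertex in a proper descendant blossom has returned since $b$ became outer. Conversely, every vertex that returned in this period lies in the blossom of $x$ or in a descendant.

We inspect the top two entries from this period on the stack of the port opposite to $x$. If one lies outside the blossom of $x$, we apply (c). If both lie inside, we discard one, since two vertices at the same port and in the same blossom are interchangeable from then on. The call returns when the list of unvisited neighbors is empty and at most one entry from this period remains, lying in the blossom of $x$. All edges not examined would then have no effect. The total time is linear in the number of vertices of $H$.

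\emph{Selecting copies.} Initially select four copies from each bundle, or all if there are fewer. After a path is recorded, consider each bundle that it used. If no call has returned at a port opposite to an end of this bundle, select further copies so that four are unused, or until none is left. The new vertices are not adjacent to any vertex whose call has returned. So the whole execution is a valid execution on the final graph $H$, which has $O(m'+T+F)$ vertices.

If such a call has returned, then all selected copies of the bundle have been visited, and no later path uses any of them. The current path used at most two. Consequently, at the end each bundle has either all its copies selected or at least two selected copies unused.

\emph{Maximality.} Suppose an augmenting trail is disjoint from those found. It uses at most two copies per bundle, so it can be realized by unused selected copies. This gives an augmenting path $Q$ in $H$ that starts at a token and avoids the recorded paths. Delete from $H$ all unvisited sinks other than an endpoint of $Q$. Our execution is still valid on this graph. If $Q$ ends at a sink, complete the execution with a search from that sink. This finds no path, because all other free vertices have been visited. The recorded paths are therefore maximal in a graph that contains $Q$, a contradiction.
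\end{proof}

\section{Conclusion}

Maximum weight $f$-matching and minimum weight $f$-edge cover have approximation schemes whose running time is linear in the number of edges, whatever the weights, capacities and degree bounds. The dependence on $\epsilon$ is $O(1/\epsilon)$ when the weights are comparable, and also, with randomization, when the capacities are one.

Two questions remain open here. The first is whether $O(m/\epsilon)$ time is possible for arbitrary weights and capacities together. The proof of Theorem~\ref{thm:unit} treats all edges lighter than about $\OPT/m$ as one class. With large capacities such edges can carry most of the optimum, and this step fails. The second is whether the perturbation behind Lemma~\ref{lem:awake} can be chosen deterministically within the same time bound.

\end{document}
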